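# The stochastic combustion front for every threshold: limit theorems and sharp deviation bounds

Claude

*Autonomous unpublished manuscript*

**Abstract.** Comets, Quastel and Ramírez proved a law of large numbers and a functional central limit theorem for the front of a one-dimensional combustion model with at most $M$ particles per site, assuming $M>8$. We prove both for every $M\ge2$. We also determine both tails of the front, up to constants in the exponent, at all scales from $\sqrt t$ to $t$. In particular, from initial data of positive density, a linear slowdown has probability $\exp(-\Theta(t^{1/2-1/M}))$ if $M\ge3$ and $\exp(-\Theta((\log t)^{3/2}))$ if $M=2$.

## 1. Introduction

Fix integers $2\le a\le M<\infty$. Particles on $\mathbb Z$ jump independently to each neighbouring site at rate 1. The *front* $r_t$ is the rightmost visited site. A particle that jumps to $r_t+1$ branches into $a$ particles. A particle that jumps to a site holding $M$ particles is killed.

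We start from $r_0=0$ and a nonzero configuration $\eta\in\{0,\dots,M\}^{\{\dots,-1,0\}}$. We call $\eta$ *dense* if $\liminf_n n^{-1}\sum_{x=-n}^0\eta(x)>0$.

### Previous results

Comets, Quastel and Ramírez [1] introduced this model and proved Theorem 1 below for $M>8$. Their tail bound on regeneration times is $O(t^{-q})$ for $q<M/4$. It gives a first moment for $M>4$ and a second moment for $M>8$. We know of no later improvement for this model, which is not subadditive.

Later work concerns related models.

- Without killing ($M=\infty$, the frog model), the central limit theorem is proved in [2].
- For $M=\infty$, Bérard and Ramírez [3] proved a large deviation principle. For fully occupied initial data they placed slowdown probabilities between $\exp(-t^{1/2+o(1)})$ and $\exp(-t^{1/3+o(1)})$.
- Can, Kubota and Nakajima found the exact slowdown asymptotics of the discrete-time frog model on $\mathbb Z$, with exponent $1/2$ [4]. They treated higher dimensions in [5].
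- Limit theorems for an exclusion variant are proved in [6].

### New results

Put
$$\varphi(t)=\begin{cases}t^{1/2-1/M},&M\ge3,\\ (\log(e^2+t))^{3/2},&M=2.\end{cases}$$

**Theorem 1.** *For all $2\le a\le M<\infty$ there are $v,\sigma\in(0,\infty)$ with the following property. For every nonzero $\eta$, $r_t/t\to v$ almost surely, and $\varepsilon^{1/2}(r_{t/\varepsilon}-vt/\varepsilon)$, $t\ge0$, converges in law as $\varepsilon\to0$ to Brownian motion with variance $\sigma^2$.*

**Theorem 2.** *Let $2\le a\le M<\infty$, let $\eta$ be dense, and put $I(t,x)=\min\{x^2/t,\varphi(x)\}$. There are $c,C\in(0,\infty)$, depending only on $a,M,\eta$, such that for all $t\ge2$,*
$$c\,e^{-CI(t,x)}\le \mathbb P(r_t\le vt-x)\le Ce^{-cI(t,x)}\qquad(0\le x\le vt),\tag{A}$$
$$c\,e^{-Cx^2/t}\le \mathbb P(r_t\ge vt+x)\le Ce^{-cx^2/t}\qquad(0\le x\le t).\tag{B}$$
*In particular, for each $0\le b<v$ we have $-\log\mathbb P(r_t\le bt)\asymp\varphi(t)$ as $t\to\infty$.*

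Theorem 1 covers the whole parameter range of the model. Theorem 2 is new for every finite $M$, including $M>8$. We do not identify the constants in the exponents.

Density is used only for the upper bound in (A). It cannot simply be dropped there, since with $N$ initial particles $\mathbb P(r_t=0)\ge ct^{-N/2}$.

The case $b=0$ is a persistence estimate for the reaction $(M+1)A\to MA$. For the related reaction $kA\to\emptyset$, Cardy [7] predicted by non-rigorous renormalization exactly the orders $\varphi$, with $k=M+1$. We know of no earlier proof of these orders for a $k$-body reaction with $k\ge3$.

### Method and credit

The argument of [1] uses only the $M$ youngest particles, which cannot be killed. We instead protect a sparse family of about $\varphi(L^2)$ particles within distance $L$ of the front, and show that most of them survive. Their birth times depend on their trajectories, and we handle this dependence by a counting argument (Section 3). The matching lower bound comes from a multiplicative test function (Section 5).

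The labels and the separating line in Section 4 are adapted from [1], which follows [8]. We also use three classical devices: the bound for disjoint families of events [9], grouping nearby particles to force reactions [10], and truncation for heavy-tailed sums [11].

### Conventions

Constants $c,C$ may change from line to line. They depend only on $a,M$, unless dependence on $\eta$ is stated.

The function $\varphi$ is increasing, $\varphi(t)/t^{3/4}$ is non-increasing, and $\varphi(t)/\log t\to\infty$. Hence $\varphi$ is subadditive, and
$$\varphi(\lambda t)\le\lambda^{3/4}\varphi(t)\qquad(\lambda\ge1).\tag{1}$$
Polynomial factors in $t$ can be absorbed into $Ce^{-c\varphi(t)}$. We write $T_x=\inf\{t\ge0:r_t\ge x\}$, so $T_x=0$ for $x\le0$.

## 2. Preliminaries

### Random walks

Let $Y$ start at 0 and jump to each neighbour at rate 1, and put $p_s(y)=\mathbb P(Y(s)=y)$. Exponential tilting and the local limit theorem give the standard bounds
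$$p_s(y)\le \frac{C}{\sqrt{1+s}}\,e^{-2|y|/\sqrt{1+s}},\qquad p_s(y)\ge \frac{c}{\sqrt{1+s}}\ \text{ if }|y|\le6\sqrt s.\tag{2}$$

We say that $M+1$ walks *meet* when all of them are at one site. Put $G(t)=\int_0^t(1+s)^{-M/2}ds$. For $M+1$ independent walks started at one site, the expected time spent together in $[0,t]$ is, by (2),
$$\int_0^t\sum_yp_s(y)^{M+1}ds\asymp G(t).\tag{3}$$

**Lemma 3.** *If two of $M+1$ independent walks start at distance at least $\Delta$, then the walks meet by time $d^2$ with probability at most*
$$H_d(\Delta):=\frac{C}{G(d^2)}\int_0^{2d^2}(1+s)^{-M/2}e^{-\Delta/\sqrt{1+s}}\,ds.$$

*Proof.* The probability of being together at time $s$ is at most $(\max_yp_s(y))^{M-1}\max_{|y|\ge\Delta}p_{2s}(y)$. By (2), this is at most a constant times the integrand. Given a meeting by time $d^2$, the expected time spent together in $[0,2d^2]$ is at least $cG(d^2)$, by (3) and the strong Markov property. ∎

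### Labelled constructions

Use labels $p=(x,i)$, with $1\le i\le\eta(x)$ for $x\le0$ and $1\le i\le a$ for $x\ge1$. Give each label an independent copy $Y_p$ of $Y$. Particle $p=(x,i)$ is born at $x$ at time $T_x$. Its *free trajectory* is
$$X_p(t)=x+Y_p(t-T_x),\qquad t\ge T_x.$$
It follows this trajectory until it is removed. Removals occur in two situations.

- When a jump puts $M+1$ live particles on a previously visited site, one of them is removed.
- At time $T_x$, $x\ge1$, the site $x$ holds the jumping particle and $a$ newborn ones. One of these $a+1$ particles is removed.

Let $\mathcal F_t$ be the filtration generated by the free trajectories up to time $t$. The choice of the removed particle does not affect the transition rates of the occupation numbers. So, for each non-anticipating removal rule used below, the occupation numbers form the combustion process, and this process is strong Markov for $(\mathcal F_t)$. We may therefore use different rules to estimate different probabilities.

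The front jumps at rate at most $M$. For each $t$, almost surely infinitely many edges of the negative half-line are crossed by no free trajectory before time $t$. Thus the construction reduces to finite systems in the usual way.

The *lexicographic rule* always removes the smallest label. Under it, the largest initial label survives until $T_1$, so $T_1<\infty$ almost surely.

**Lemma 4.** *Let $\nu_1,\nu_2,\dots$ be i.i.d., each the minimum of two independent hitting times of 1 by $Y$. For $x\ge1$, conditionally on $\mathcal F_{T_x}$, the time $T_{x+\ell}-T_x$ is stochastically dominated by $\nu_1+\dots+\nu_\ell$. In particular, for large $\ell$,*
$$\mathbb P(T_{x+\ell}-T_x>\ell^{3/2}\mid\mathcal F_{T_x})\le\ell^{-1/3}.\tag{4}$$

*Proof.* Restart the process at $T_x$ with the lexicographic rule. For $y\ge x$, the labels $(y,1),(y,2)$ are among the $a\le M$ largest until $T_{y+1}$. They are therefore not removed before that time, which gives the domination. Since $\mathbb P(\nu_1>t)\le C/(1+t)$, Markov's inequality bounds the left side of (4) by $\ell^{-1/2}\,\mathbb E[\nu_1\wedge\ell^{3/2}]\le C\ell^{-1/2}\log\ell$. ∎

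## 3. The front rarely stalls

Call a site $x$ *available* if $x\ge1$ or $\eta(x)\ge1$. Put $\theta=1-1/M$.

**Lemma 5.** *There are $\varepsilon,c>0$ and $\ell_0$ with the following property. Let $\ell\ge\ell_0$ and $z\ge1$ be integers, let $x_1<\dots<x_k<z$ be available sites, and put $d_j=z-x_j$. Suppose that*

*(i) $k\ge\log\ell$, $d_1\le\ell^M$, and $x_{j+1}-x_j\le\ell$ whenever $x_j\ge1$;*

*(ii) for every $j$,*
$$\frac{d_j}{G(d_j^2)}\Big(\sum_{i<j}(x_j-x_i)^{-\theta}\Big)^M+\Big(\ell^{3/4}\sum_{i<j}(x_j-x_i)^{-1}\Big)^M\le\varepsilon .$$

*Then $\mathbb P(T_z>T_{x_k}+d_1^2)\le3e^{-ck}$.*

*Proof.* Write $j$ for the particle $(x_j,1)$, and $b_j=T_{x_j}$ for its birth time.

**Step 1: a stall forces many disjoint collisions.** Particle $j$ is *protected* from its birth until time $b_j+d_j^2$, with one exception. If $M+1$ protected particles meet, they all lose protection at once. We call this a *collision*. Different collisions involve disjoint sets of particles.

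Our rule is to remove the smallest unprotected label at the site concerned. At a previously visited site, such a label exists by construction. At a new site, at most two of the $a+1\ge3$ particles are protected.

Call $j$ *fast* if $Y_j$ reaches $d_j$ by time $d_j^2$. These events are independent, and each has probability at least an absolute constant $p_0>0$. So, outside an event of probability $e^{-p_0k/8}$, at least $p_0k/2$ particles are fast.

A fast particle that takes part in no collision reaches $z$ alive by time $b_k+d_1^2$. It therefore suffices to bound the probability that there are at least $m=\lceil p_0k/(2M+2)\rceil$ collisions.

**Step 2: the birth times have few possible profiles.** Put $u=\ell^{3/2}$, and call the gap $b_{j+1}-b_j$ *long* if it exceeds $u$. Put $n=\lceil k/\log\ell\rceil\le2k/\log\ell$. By (4), the probability that at least $n$ gaps with $x_j\ge1$ are long is at most
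$$\binom kn\ell^{-n/3}\le(e\,\ell^{-1/3}\log\ell)^n\le e^{-k/4}.$$
Gaps with $x_{j+1}\le0$ vanish, and at most one gap has $x_j\le0<x_{j+1}$. So outside this event there are at most $n$ long gaps.

Define the *profile* $\pi=(\pi_j)_{j\le k}$ by
$$\pi_j=\Big\lfloor u^{-1}\sum_{i<j}\min\{b_{i+1}-b_i,\,d_1^2\}\Big\rfloor .$$
Its increments lie in $\{0,\dots,d_1^2+1\}$, and only long gaps give increments larger than 1. Thus, outside the event above, $\pi$ belongs to a deterministic set $\Pi$ of nondecreasing sequences with
$$|\Pi|\le3^k(d_1^2+2)^n\le e^{C_1k}.$$

Now fix $\pi\in\Pi$. For $i<j$ let
$$I_{ij}=[(\pi_j-\pi_i-1)u,\ (\pi_j-\pi_i+1)u]\cap[0,\infty).$$
For a set $A$ of $M+1$ indices with maximum $j$, let $E_A$ be the event that

- $b_j-b_i\in I_{ij}$ for all $i\in A\setminus\{j\}$, and
- the free trajectories of $A$ meet during $[b_j,b_j+d_j^2]$.

Suppose that the profile is $\pi$ and that $A$ collides. All members of $A$ are protected at the collision, so $b_j-b_i\le d_1^2$ for $i\in A$. No gap between $i$ and $j$ is then truncated in the definition of $\pi$, and $E_A$ occurs.

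**Step 3: decoupling.** For $A$ with maximum $j$, put
$$\Delta_{ij}=\min_{s\in I_{ij}}|x_i+Y_i(s)-x_j|,\qquad\Delta_A=\max_{i\in A\setminus\{j\}}\Delta_{ij},\qquad W_A=H_{d_j}(\Delta_A).$$
The variable $W_A$ depends only on $(Y_i)_{i\in A}$. We claim that for disjoint $A_1,\dots,A_m$,
$$\mathbb P(E_{A_1}\cap\dots\cap E_{A_m})\le\prod_{q=1}^m\mathbb EW_{A_q}.\tag{5}$$

Let $\mathcal G_A$ be generated by $\mathcal F_{b_j}$ and by the entire walks of all particles outside $A$. Given those walks, $b_j$ is still a stopping time for the free trajectories of $A$. Their increments after $b_j$ are therefore independent random walks, independent of $\mathcal G_A$. If $b_j-b_i\in I_{ij}$, then $|X_i(b_j)-X_j(b_j)|\ge\Delta_{ij}$. Lemma 3 now gives
$$\mathbb P(E_A\mid\mathcal G_A)\le W_A.$$

Order $A_1,\dots,A_m$ by increasing maximum. The events $E_{A_1},\dots,E_{A_{q-1}}$ and the variables $W_{A_{q+1}},\dots,W_{A_m}$ are $\mathcal G_{A_q}$-measurable. So, in the expectation of the product of indicators, we may replace $\mathbf 1_{E_{A_q}}$ by $W_{A_q}$ successively for $q=m,m-1,\dots,1$. The $W_{A_q}$ are independent, and (5) follows.

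**Step 4: the first moment.** Fix $i<j$ and put $g=x_j-x_i$. By (2), $p_s(y)\le C/|y|$. Hence $\mathbb P(|Y(s)-g|\le w)\le C(w+1)/g$ for all $s,w\ge0$. The oscillation of $Y_i$ on $I_{ij}$ has mean at most $C\sqrt u$, and it is independent of the value of $Y_i$ at the left endpoint. Therefore, for $\rho\ge0$,
$$\mathbb P(\Delta_{ij}\le\rho)\le\min\{1,\,C(\rho+\sqrt u)/g\}\le C(\rho/g)^\theta+C\sqrt u/g.$$

Let $\Sigma_j$ and $\Sigma_j'$ be the first and second sums in (ii). By independence, and since $M\theta=M-1$,
$$\sum_{A:\max A=j}\mathbb P(\Delta_A\le\rho)\le\Big(\sum_{i<j}\mathbb P(\Delta_{ij}\le\rho)\Big)^M\le C\Sigma_j^M\rho^{M-1}+C(\sqrt u\,\Sigma'_j)^M.$$
Use the identity $\mathbb Ee^{-\Delta_A/\rho}=\int_0^\infty e^{-w}\,\mathbb P(\Delta_A\le\rho w)\,dw$ with $\rho=\sqrt{1+s}$. It gives
$$\sum_{A:\max A=j}\mathbb EW_A\le\frac C{G(d_j^2)}\int_0^{2d_j^2}\Big[\frac{\Sigma_j^M}{(1+s)^{1/2}}+\frac{(\sqrt u\,\Sigma_j')^M}{(1+s)^{M/2}}\Big]ds\le C_2\varepsilon,$$
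by (ii) and $G(2t)\le2G(t)$.

Sum (5) over unordered disjoint families and over $\pi\in\Pi$. The probability that the profile lies in $\Pi$ and there are at least $m$ collisions is at most
$$e^{C_1k}\,\frac{(C_2\varepsilon k)^m}{m!}\le e^{C_1k}(C_3\varepsilon)^m.$$
The constants $C_1,C_3$ do not depend on $\varepsilon$, and $m\ge p_0k/(2M+2)$. For small $\varepsilon$ the bound is at most $e^{-k}$. ∎

**Proposition 6.** *For all nonzero $\eta$ and all integers $L\ge1$,*
$$\mathbb P(T_{2L}-T_L>4L^2)\le Ce^{-c\varphi(L^2)}.$$
*If $\eta$ is dense, the same bound holds for $\mathbb P(T_L>4L^2)$, with constants depending on $\eta$.*

*Proof.* We must bound $\mathbb P(T_{n+L}-T_n>4L^2)$ for $n=L$ and $n=0$ respectively. In both cases there are $\alpha>0$ and $m_0$ such that
$$(y-m,y]\text{ contains at least }\alpha m\text{ available sites whenever }y\ge n,\ m_0\le m\le L.\tag{6}$$
For $n=L$ take $\alpha=m_0=1$. For $n=0$, (6) follows from density and $\eta\le M$. Below, $K$ is a large constant, and we may assume that $L$ is large in terms of $K,\alpha,m_0$.

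*Case $M\ge3$.* Take $z=n+L$ and $\ell=\lceil KL^{2/M}\rceil$. Select the largest available site in $(n-L,n]$. Then repeatedly select the largest available site of this interval that lies at least $\ell$ to the left of the previous one.

By (6), this yields $k\ge\alpha L/\ell\ge c\varphi(L^2)$ sites, with $d_j\le2L$, and (i) holds. Moreover $\Sigma_j\le ML^{1/M}/\ell$ and $\Sigma'_j\le(1+\log L)/\ell$. So the left side of (ii) is at most $CK^{-M}+o(1)\le\varepsilon$, and Lemma 5 gives the claim.

*Case $M=2$.* Take $\ell=\lfloor\sqrt L\rfloor$ and $\delta=K/\sqrt{\log\ell}$. Fix an integer $y\in[n,n+L)$ and put $z=y+1$. Let $\mathcal D$ be the set of integers $d\in[\ell^{0.9},\ell]$ such that $z-d$ is available. By (6) and partial summation, $\sum_{d\in\mathcal D}1/d\ge(\alpha/20)\log\ell$.

Select the smallest element of $\mathcal D$. Then repeatedly select the smallest element that is at least $1+\delta$ times the previous one. The intervals $[d,(1+\delta)d)$, for selected $d$, cover $\mathcal D$, and each contributes at most $2\delta$ to the sum. So the number of selected elements is $k\ge c(\log\ell)^{3/2}$. The corresponding sites $z-d$ satisfy (i).

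Since $d_i\ge(1+\delta)^{j-i}d_j$ for $i<j$,
$$\Sigma_j\le d_j^{-1/2}\sum_{q\ge1}\big((1+\delta)^q-1\big)^{-1/2}\le\frac{C}{\delta\sqrt{d_j}},\qquad\Sigma_j'\le\frac{1+\log\ell}{\delta\,\ell^{0.9}}.$$
Also $G(d_j^2)\ge\log\ell$. So the left side of (ii) is at most $CK^{-2}+o(1)\le\varepsilon$. Lemma 5 gives
$$\mathbb P(T_{y+1}-T_y>L)\le3e^{-c(\log L)^{3/2}}.$$
Sum over the $L$ values of $y$. ∎

**Proposition 7.** *There is $\Lambda_0$ such that, for all nonzero $\eta$ and all $n\ge1$,*
$$\mathbb P(T_n-T_{\lfloor n/2\rfloor}>\Lambda_0n)\le Ce^{-c\varphi(n)}.$$
*If $\eta$ is dense, then $\mathbb P(T_n>Cn)\le Ce^{-c\varphi(n)}$, with constants depending on $\eta$.*

*Proof.* Let $n'=\lfloor n/2\rfloor$ in the first case and $n'=0$ in the second. Let $L_0$ be a large fixed power of 2, and assume that $n$ is large. For each power of two $L\in[L_0,\sqrt n]$, consider the blocks $[jL,(j+1)L)$ that meet $[n',n)$. There are at most $2n/L$ of them. In the first case they all have $j\ge1$.

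Call a block *slow* if $T_{(j+1)L}-T_{jL}>4L^2$, and let $N_L$ be the number of slow blocks of length $L$. Slowness of block $j$ is $\mathcal F_{T_{(j+1)L}}$-measurable. By Proposition 6, its conditional probability given $\mathcal F_{T_{(j-1)L}}$ is at most $Ce^{-c\varphi(L^2)}$. So, for each parity of $j$, the number of slow blocks is dominated by a binomial variable with mean $\mu_L\le(2n/L)Ce^{-c\varphi(L^2)}$.

Put $m_L=n/L^3+(n/L^2)^{3/4}$. If $L_0$ is large, then $e\mu_L/m_L\le e^{-c\varphi(L^2)/2}$. Chernoff's bound and (1) give
$$\mathbb P(N_L>2m_L)\le2(e\mu_L/m_L)^{m_L}\le2e^{-c\varphi(n)/2}.$$
At the largest scale $L_*>\sqrt n/2$, a union bound gives $\mathbb P(N_{L_*}>0)\le Ce^{-c\varphi(n)}$. Thus, outside an event of probability $Ce^{-c\varphi(n)}$, we have $N_{L_*}=0$ and $N_L\le2m_L$ for all $L$.

In that case each slow $L_0$-block has a smallest dyadic ancestor that is not slow. If this ancestor has length $2L$, it is crossed in time at most $16L^2$, and it has a slow child counted by $N_L$. Hence
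$$T_n-T_{n'}\le8L_0n+32\sum_LL^2m_L=8L_0n+32n\sum_L\Big(\frac1L+\Big(\frac{L^2}n\Big)^{1/4}\Big)\le Cn.\qquad∎$$

## 4. Regeneration and proof of Theorem 1

In this section we use the lexicographic rule.

Let $\Lambda\ge2\Lambda_0$. If $n$ is the first index with $T_n>\Lambda n$, then $T_n-T_{\lfloor n/2\rfloor}>\Lambda_0n$. So, uniformly in $\eta$ and $\Lambda$,
$$\mathbb P(n\text{ is the first index with }T_n>\Lambda n)\le Ce^{-c\varphi(n)}.\tag{7}$$
For fixed $n$ and $\eta$, this probability tends to 0 as $\Lambda\to\infty$. By dominated convergence we can fix $\Lambda$ so that the event
$$U=\{T_n\le\Lambda n\text{ for all }n\ge1\}$$
has probability at least $1/2$ when $\eta=a\delta_0$. Put $\mathbb Q=\mathbb P_{a\delta_0}(\,\cdot\mid U)$.

For $x\ge1$, call a particle *$x$-old* if its birthplace is less than $x$, and *$x$-young* otherwise. Let $\mathcal H_x$ be generated by the walks of the $x$-old particles. It contains $\mathcal F_{T_x}$ up to null sets.

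Let $\omega^x$ be the family of walks of the $x$-young particles, with labels shifted by $-x$. It is independent of $\mathcal H_x$. It drives a copy of the process started from $a\delta_0$, whose hitting times we denote by $t_n^x$. Define
$$U_x=\{t^x_n\le\Lambda n\text{ for all }n\ge1\},$$
$$V_x=\{X_p(T_x+s)<x+s/\Lambda\text{ for all }s\ge0\text{ and all }x\text{-old }p\text{ alive at }T_x\}\in\mathcal H_x.$$
Call $x$ a *regeneration site* if $U_x\cap V_x$ occurs. Let $R_1<R_2<\cdots$ be these sites.

Old particles are removed in preference to young ones. So after $T_x$ the $x$-young particles evolve exactly as the shifted process driven by $\omega^x$, until an $x$-old particle advances the front. On $V_x$, no live $x$-old particle reaches $x+n$ by time $T_x+\Lambda n$. Induction on $n$ gives the following fact.

**(F)** *On $V_x$, for every $N$, we have $t_n^x\le\Lambda n$ for all $n\le N$ if and only if $T_{x+n}-T_x\le\Lambda n$ for all $n\le N$. In that case the $x$-young particles follow the shifted process driven by $\omega^x$ until $T_{x+N}$.*

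**Lemma 8.** *There is $\delta>0$ such that $\mathbb P(U_x\cap V_x\mid\mathcal F_{T_x})\ge\delta$ for all $x\ge1$. Almost surely there are infinitely many regeneration sites, and $\sup_\eta\mathbb E\,e^{c\varphi(R_1)}<\infty$.*

*Proof.* Choose $\lambda>0$ with $2(\cosh\lambda-1)\le\lambda/(2\Lambda)$. Then $\exp(\lambda Y(s)-\lambda s/(2\Lambda))$ is a supermartingale, so
$$\mathbb P(Y(s)\ge y+s/\Lambda\text{ for some }s\ge t)\le e^{-\lambda y-\lambda t/(2\Lambda)}.\tag{8}$$
At time $T_x$ the jumping particle is removed. The live old particles are then at sites $x-y$, $y\ge1$, with at most $M$ per site. Therefore
$$\mathbb P(V_x\mid\mathcal F_{T_x})\ge\prod_{y\ge1}(1-e^{-\lambda y})^M>0.$$
Since $U_x$ is independent of $\mathcal H_x$, the first claim follows.

Let $D_x$ be the first time $s$ at which one of the following happens:

- the inequality defining $V_x$ fails;
- $s=\Lambda n$ and $T_{x+n}-T_x>s$, for some $n\ge1$.

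Then $T_x+D_x$ is a stopping time. By (F), $D_x=\infty$ exactly when $x$ is a regeneration site. By (7), (8) and the strong Markov property,
$$\mathbb P(t<D_x<\infty\mid\mathcal F_{T_x})\le Ce^{-ct}+\sum_{n>t/\Lambda}Ce^{-c\varphi(n)}\le Ce^{-c\varphi(t)}.$$

On $\{D_x<\infty\}$ put $J_x=r_{T_x+D_x}+1-x$. The front is dominated by a Poisson process of rate $M$. Splitting according to whether $D_x>n/(2M)$ gives
$$\mathbb P(D_x<\infty,\ J_x>n\mid\mathcal F_{T_x})\le Ce^{-c\varphi(n)}.$$
So $\mathbb E[e^{c'\varphi(J_x)};D_x<\infty\mid\mathcal F_{T_x}]\le C$ for some $c'>0$. For $0<c<c'$ and $w\ge0$ we have $e^{cw}\le1+(c/c')e^{c'w}$. Hence, for small $c$,
$$\mathbb E[e^{c\varphi(J_x)};D_x<\infty\mid\mathcal F_{T_x}]\le1-\delta/2.$$

Now try the sites $y_1=1$, $y_{i+1}=y_i+J_{y_i}$, until $D_{y_i}=\infty$. All earlier failures are determined by $\mathcal F_{T_{y_i}}$, so some trial succeeds almost surely. The successful site is at least $R_1$. Subadditivity of $\varphi$ gives
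$$\mathbb Ee^{c\varphi(R_1)}\le e^{c\varphi(1)}\sum_{i\ge0}(1-\delta/2)^i.$$
The trials can start at any positive site, so there are infinitely many regeneration sites. ∎

Put $\xi_i=R_{i+1}-R_i$, $\kappa_i=T_{R_{i+1}}-T_{R_i}$ and $\tilde r_s=r_{T_{R_1}+s}-R_1$.

**Lemma 9.** *The process $\tilde r$ is independent of $R_1$ and has the law of $r$ under $\mathbb Q$. The pairs $(\xi_i,\kappa_i)$ are i.i.d., with the law of $(R_1,T_{R_1})$ under $\mathbb Q$. Moreover,*
$$\kappa_1\le\Lambda\xi_1,\qquad\mathbb Ee^{c\varphi(\xi_1)}<\infty.\tag{9}$$

*Proof.* Suppose that $y$ is a regeneration site.

First let $x<y$. By (F), applied at $x$ and at $y$, the site $x$ is a regeneration site if and only if $V_x$ holds and $T_{x+n}-T_x\le\Lambda n$ for $n\le y-x$. This condition is $\mathcal H_y$-measurable. Hence $\{R_i=y\}=B_{i,y}\cap U_y$ for some $B_{i,y}\in\mathcal H_y$. On this event, $(R_j,T_{R_j})_{j\le i}$ agrees with an $\mathcal H_y$-measurable variable. It follows that $\omega^{R_i}$ is independent of $(R_j,T_{R_j})_{j\le i}$, and has the law of $\omega^1$ given $U_1$.

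Next let $z>y$. Since $T_z-T_y\le\Lambda(z-y)$, every $y$-old particle alive at $T_y$ satisfies
$$X_p(T_z+s)<y+(T_z-T_y+s)/\Lambda\le z+s/\Lambda.$$
So only $y$-young particles matter for $V_z$. By (F), the front after $T_y$ and the regeneration sites beyond $y$ are the shifts of those of the process driven by $\omega^y$. This proves the claims about laws and independence.

Finally, (9) follows from the definition of $U$, Lemma 8 and $\mathbb Q\le2\mathbb P_{a\delta_0}$. ∎

**Proof of Theorem 1.** By (9), $\xi_1$ and $\kappa_1$ have all moments. Put
$$v=\frac{\mathbb E\xi_1}{\mathbb E\kappa_1},\qquad\sigma^2=\frac{\mathbb E(\xi_1-v\kappa_1)^2}{\mathbb E\kappa_1},$$
and let $S_n=\sum_{i\le n}(\xi_i-v\kappa_i)$ and $N(s)=\min\{n:\kappa_1+\dots+\kappa_n>s\}$. Since the front is monotone,
$$S_{N(s)-1}-v\kappa_{N(s)}\le\tilde r_s-vs\le S_{N(s)}+v\kappa_{N(s)}.\tag{10}$$
Almost surely, $N(s)/s\to1/\mathbb E\kappa_1$ and $\max_{i\le n}(\xi_i+\kappa_i)=o(\sqrt n)$. The strong law and Donsker's theorem for $S_n$, with this time change, give both limit theorems for $\tilde r$. They transfer to $r$, because $r_t=R_1+\tilde r_{t-T_{R_1}}$ for $t\ge T_{R_1}$.

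It remains to show that $\sigma>0$. The front almost surely does not jump at a given deterministic time, so $\kappa_1$ has no atoms. As $\xi_1$ is an integer, $\xi_1\ne v\kappa_1$ almost surely. ∎

## 5. A matching lower bound for stalls

**Proposition 10.** *For all nonzero $\eta$ and all $t\ge0$, $\mathbb P(r_t=0)\ge c\,e^{-C\varphi(t)}$.*

*Proof.* By the remark on uncrossed edges in Section 2, $\mathbb P(r_t=0)$ is the limit of the same probability for finite truncations of $\eta$. So assume that $\eta$ is finite.

Replace each position by its distance to site 1. A *capped system* is a finite system of walks on $\{0,1,2,\dots\}$ that are absorbed at 0, where a particle jumping to a positive site holding $M$ particles is killed. We must bound from below the probability that a capped system $\zeta$, started on the positive sites, has $\zeta_t(0)=0$.

For $s\ge1$ define
$$f_s(x)=\frac{x}{\sqrt{x^2+s}},\qquad F_s(\zeta)=\prod_{x\ge0}f_s(x)^{\zeta(x)}\le\mathbf 1\{\zeta(0)=0\}.$$
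We will show that there is a constant $K$ with the following property. If $\ell\ge1$ is an integer, $h=\ell^2$ and $s\ge K\ell^MG(\ell^2)$, then for every initial state $\zeta_0$,
$$\mathbb EF_{s+h}(\zeta_h)\ge\exp\Big(-\frac{Ch}{\ell\sqrt s}\Big)F_s(\zeta_0).\tag{11}$$
We may assume that $\zeta_0(0)=0$. Note that $h/s\le1/(KG(1))$, which is small when $K$ is large.

**Step 1: splitting.** Suppose that $\zeta_0=\sum_g\zeta_0^g$. Then $\zeta$ can be coupled with independent capped systems $\zeta^g$ so that $\zeta_t\le\sum_g\zeta_t^g$ for all $t$.

To see this, match the particles of $\zeta$ with distinct particles of the other systems at the same site. Let matched particles jump together, and rematch after every jump. The inequality could fail only at a site where some $\zeta^g$ has just had a killing. But there $\zeta^g=M\ge\zeta$.

Divide the particles in each interval $B_j=(j\ell,(j+1)\ell]$, $j\ge0$, into groups of $M+1$ and at most $M$ singletons. Adding particles decreases $F_{s+h}$. So $\mathbb EF_{s+h}(\zeta_h)$ is at least the product of the corresponding expectations for the separate groups and singletons.

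**Step 2: one particle.** Let $X$ be an absorbed walk started at $x\ge1$. We claim that
$$\mathbb Ef_{s+h}(X_h)\ge f_s(x)\Big(1-\frac{C_0h}{x^2+s}\Big).\tag{12}$$

Put $g_s(y)=y(y^2+s)^{-3/2}$. For real $y\ge0$ we have $|\partial_sf_s|=g_s/2$ and $|f_s''|\le3g_s$. So the discrete Laplacian of $f_s$ at an integer $y\ge1$ is at most $Cg_s(y)$ in absolute value. By Dynkin's formula,
$$\mathbb Ef_{s+h}(X_h)\ge f_s(x)-C\int_0^h\mathbb Eg_s(X_u)\,du.$$

If $x^2\le s$, then $\mathbb Eg_s(X_u)\le s^{-3/2}\mathbb EX_u=xs^{-3/2}$. If $x^2>s$, then Chebyshev's inequality and $u\le s$ give
$$\mathbb Eg_s(X_u)\le4/x^2+s^{-1}\mathbb P(X_u<x/2)\le12/x^2.$$
In both cases $\mathbb Eg_s(X_u)\le Cg_s(x)$, which proves (12).

**Step 3: a group meets with sufficient probability.** Take independent absorbed walks $X^1,\dots,X^{M+1}$ started at $x_1,\dots,x_{M+1}\in B_j$. Put $\beta_i=\min\{1,x_i/\ell\}$. Let $E$ be the event that they meet at a positive site before time $h$, and that all of them lie in $[(j+1)\ell/2,(j+3)\ell]$ at time $h$. We claim that
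$$\mathbb P(E)\ge\frac{c\,\ell^{2-M}}{G(\ell^2)}\prod_i\beta_i.\tag{13}$$

Differentiating $\sum_np_u(n)z^n=e^{u(z+1/z-2)}$ in $z$ gives $p_u(n-1)-p_u(n+1)=(n/u)p_u(n)$. By reflection, for $y\in B_{j+1}$,
$$\mathbb P(X^i_u=y)=p_u(y-x_i)-p_u(y+x_i)=\sum_n\frac nu\,p_u(n),$$
where $n$ runs over $y-x_i+1,\,y-x_i+3,\dots,\,y+x_i-1$. These $n$ are positive, and at least $\beta_i\ell/2$ of them lie in $[\ell,3\ell]$. So (2) gives $\mathbb P(X_u^i=y)\ge c\beta_i/\ell$ for $u\in[h/4,h/2]$.

The expected time in $[h/4,h/2]$ that the walks spend together in $B_{j+1}$ is therefore at least $c\ell^{2-M}\prod_i\beta_i$. By (3) and the strong Markov property, it is at most $CG(h)$ times the probability of such a meeting. After the first such meeting, with probability at least $c$, all the walks stay within $\ell/2$ of the meeting site until time $h$. This proves (13).

**Step 4: killing compensates the loss in (12).** The capped system of a group consists of these walks, with $X^{M+1}$ deleted when they first meet at a positive site. Write $f=f_{s+h}$. The value of $F_{s+h}$ for this system at time $h$ is at least
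$$\prod_{i\le M+1}f(X_h^i)+\mathbf 1_E\,\big(1-f(X_h^{M+1})\big)\prod_{i\le M}f(X_h^i).$$

Put $w_j=1/(j^2\ell^2+s)$. For $y\in[(j+1)\ell/2,(j+3)\ell]$, using $\ell^2\le s$, we have
$$1-f(y)\ge\frac{s}{2(y^2+s)}\ge csw_j,\qquad f(y)\ge cf_s((j+1)\ell).$$
Also $\beta_if_s((j+1)\ell)\ge f_s(x_i)/\sqrt2$. By (12) and (13), the expectation for the group is at least
$$\Big(1-(M+1)C_0hw_j+\frac{c\,s}{\ell^MG(\ell^2)}\,hw_j\Big)\prod_if_s(x_i).$$
For large $K$, the bracket is at least 1.

So only the singletons cause a loss. By (12), they contribute a factor of at least $\exp(-2C_0Mh\sum_jw_j)$. Since $\sum_{j\ge0}w_j\le C/(\ell\sqrt s)$, this proves (11).

**Step 5: iteration.** Let $s_0=KG(1)$, which we may assume is at least 2. For $s\ge s_0$, let $\ell(s)$ be the largest integer with $K\ell^MG(\ell^2)\le s$. Then $\ell(s)\asymp s^{1/M}$ if $M\ge3$, and $\ell(s)\asymp(s/\log s)^{1/2}$ if $M=2$.

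Put $s_{i+1}=s_i+\ell(s_i)^2\le2s_i$, and let $n$ be the first index with $s_n-s_0\ge t$. The Markov property and (11) give
$$\mathbb P(r_t=0)\ge\mathbb EF_{s_n}(\zeta_{s_n-s_0})\ge F_{s_0}(\zeta_0)\exp\Big(-C\int_{s_0}^{2(s_0+t)}\frac{ds}{\ell(s)\sqrt s}\Big).$$
Here $F_{s_0}(\zeta_0)\ge\prod_{x\ge1}(1+s_0/x^2)^{-M/2}>0$. The integrand is of order $s^{-1/2-1/M}$ if $M\ge3$, and of order $\sqrt{\log s}/s$ if $M=2$. So the integral is at most $C(1+\varphi(t))$. ∎

## 6. Proof of Theorem 2

By monotonicity in $x$ we may assume that $x\ge\sqrt t$, except in the lower bound of (A), which we prove for all $x$ directly. We will use
$$\tilde r_{(t-T_{R_1})^+}\le r_t\le R_1+\tilde r_t.\tag{14}$$

### Upper bound in (A)

Here constants may depend on $\eta$. Put $n=\lfloor vt\rfloor+1$ and $s=(t-T_{R_1})^+$. If $r_t\le vt-x$, then $N(s)-1\le\tilde r_s\le vt$, so $N(s)\le n$. By (10) and (14),
$$x\le vT_{R_1}+\max_{i\le n}v\kappa_i+\max_{0\le j\le n}(-S_j).$$
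One of the three terms is therefore at least $x/3$.

For the first term, take $m=\lfloor c_1x\rfloor$ with $c_1$ small. By Lemma 8 and the dense case of Proposition 7,
$$\mathbb P(vT_{R_1}\ge x/3)\le\mathbb P(R_1>m)+\mathbb P(vT_m\ge x/3)\le Ce^{-c\varphi(x)}.$$
The same bound holds for the second term, by (9) and $n\le Cx^2$.

If the second term is less than $x/3$, then $-S_j=Z_1+\dots+Z_j$ for $j\le n$, where $Z_i=\min\{v\kappa_i-\xi_i,\,x\}$. Let $0<\lambda\le c_2\varphi(x)/x$ with $c_2$ small. Since $\varphi(y)/y$ decreases, $\lambda Z_i^+\le c_2\varphi(v\kappa_i)$. Using $\mathbb EZ_i\le0$, the inequality $e^w\le1+w+w^2e^{w^+}$ and (9), we get
$$\mathbb Ee^{\lambda Z_i}\le1+\lambda^2\,\mathbb E\big[(v\kappa_1+\xi_1)^2e^{c_2\varphi(v\kappa_1)}\big]\le e^{C_4\lambda^2}.$$
The maximal inequality for supermartingales gives
$$\mathbb P\Big(\max_{j\le n}(Z_1+\dots+Z_j)\ge x/3\Big)\le e^{-\lambda x/3+C_4\lambda^2n}.$$
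Take $\lambda=\min\{c_2\varphi(x)/x,\ x/(6C_4n)\}$. The right side is then at most $e^{-\lambda x/6}\le e^{-cI(t,x)}$.

### Lower bound in (A)

By (14), Lemmas 8 and 9, and the central limit theorem for $\tilde r$, there are $s_*$ and $c_*>0$ such that
$$\inf_\eta\mathbb P_\eta(r_s\le vs-\sqrt s)\ge c_*\qquad(s\ge s_*).\tag{15}$$
Since $\mathbb P_\eta(r_s=0)\ge e^{-Ms}$, we also have $\inf_\eta\mathbb P_\eta(r_s\le vs)\ge c$ for all $s\ge0$.

One way to get $r_t\le vt-x$ is for the front to stand still until time $x/v$, and then to advance by at most $v(t-x/v)$. By Proposition 10 and the Markov property, this has probability at least $ce^{-C\varphi(x)}$.

For the Gaussian bound, put $m=\lfloor x^2/t\rfloor+1$. If $t/m\ge s_*$, apply (15) on $m$ consecutive intervals of length $t/m$. With probability at least $c_*^m$ we get $r_t\le vt-\sqrt{mt}\le vt-x$. If $t/m<s_*$, use $\mathbb P(r_t=0)\ge e^{-Ms_*m}$. In both cases the probability is at least $ce^{-Cx^2/t}$.

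The larger of the two lower bounds gives the claim.

### Upper bound in (B)

We first show that
$$\sup_\eta\mathbb E_\eta\,e^{(r_s-vs)/s}\le1+C_5/s\qquad(s\ge1),\tag{16}$$
where we may take $C_5\ge1$.

By (10) and (14), $r_s-vs\le Z:=R_1+S_{N(s)}+v\kappa_{N(s)}$. Wald's identities give $\mathbb ES_{N(s)}=0$ and $\mathbb ES_{N(s)}^2\le Cs$. The expected number of renewals in a unit interval is bounded, so $\mathbb E\kappa_{N(s)}^2\le C\,\mathbb E[\kappa_1^2(1+\kappa_1)]$. With Lemma 8, this gives $\mathbb EZ\le C$ and $\mathbb EZ^2\le Cs$, uniformly in $\eta$.

For all real $z$ we have $e^{\min\{z,3M\}}\le1+z+Cz^2$. Hence
$$\mathbb Ee^{(r_s-vs)/s}\le1+\frac{\mathbb EZ}s+\frac{C\,\mathbb EZ^2}{s^2}+\mathbb E\big[e^{r_s/s};\,r_s>3Ms\big].$$
The last term is at most $Ce^{-cs}$ by Poisson domination. This proves (16).

Put $m=\lfloor x/(2C_5)\rfloor\le t$. If $m=0$, then $x^2/t$ is bounded and there is nothing to prove. Otherwise apply (16) on $m$ consecutive intervals of length $s=t/m$. Markov's inequality gives
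$$\mathbb P(r_t\ge vt+x)\le e^{-mx/t+C_5m^2/t}\le e^{-x^2/(8C_5t)}.$$

### Lower bound in (B)

Put $K=2(1+v)$. We claim that for all $y\ge1$ and $s\ge1/3$,
$$\mathbb P(r_{T_y+s}-y\ge vs+K\sqrt s\mid\mathcal F_{T_y})\ge c.\tag{17}$$
For bounded $s$ this follows from Lemma 4. For large $s$, restrict to the event that $y$ is a regeneration site. By (F), Lemma 8 and the independence of $\omega^y$ and $\mathcal H_y$, the probability is at least $\delta\,\mathbb Q(r_s\ge vs+K\sqrt s)$. This has a positive limit, by the central limit theorem for $\tilde r$.

Now let $\sqrt t\le x\le t$. Put $m=\lceil x^2/t\rceil$, $s=(t-1)/m\ge1/3$ and $L=\lceil vs+K\sqrt s\rceil$. Then
$$mL\ge v(t-1)+Kx/\sqrt2\ge vt+x.$$
Apply (17) at $y=1,\,1+L,\dots,\,1+(m-1)L$. This gives
$$\mathbb P(r_t\ge vt+x)\ge\mathbb P(T_1\le1)\,c^m\ge c'e^{-Cx^2/t},$$
where $c'>0$ depends on $\eta$. This completes the proof of Theorem 2. ∎
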